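# A direct proof of the universal property of Tabuada's matrix invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada proved that every matrix invariant of spectral categories factors uniquely through an additive category whose morphisms are Grothendieck groups of bimodules. We give a short proof that writes the factorization down. It uses only the projective model structure on modules and the replacement functor that already occurs in the statement. Tabuada's descriptions of the homotopy category of spectral categories and of the triangulated envelope, on which his proof rests, come out as by-products.

## 1. Introduction

### The theorem

A *spectral category* is a category enriched in symmetric spectra, which carry the projective stable model structure. Let $\mathsf{Cat}$ be the category of small spectral categories, including the empty one. We write $\operatorname{Mod}B$ for the spectral category of right $B$-modules, $D(B)$ for its homotopy category, and $h_b=B(-,b)$ for the representable modules. The trivial spectrum or module is $0$. A spectral functor $f:A\to B$ is a *Morita equivalence* if $\mathbf Lf_!:D(A)\to D(B)$ is an equivalence.

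An *upper triangular matrix*, identified with its totalization, is a spectral category $G$ whose objects are partitioned between two full subcategories $i:A\to G$ and $j:C\to G$, with $G(c,a)=0$ for $c\in C$ and $a\in A$. A functor $F$ from $\mathsf{Cat}$ to an additive category is a *matrix invariant* if it inverts Morita equivalences and
$$[F(i)\ \ F(j)]:F(A)\oplus F(C)\longrightarrow F(G)$$
is invertible for every such $G$.

Call $A$ *flat* if its Hom spectra are cofibrant, and fix a functorial flat replacement $q_A:QA\to A$ (see (F2) below). An *$A$–$B$-bimodule* is a spectral functor $A\to\operatorname{Mod}B$, or equivalently a right module over $A^{\mathrm{op}}\wedge B$. For flat $A$, let
$$\operatorname{rep}(A,B)\subset D(A^{\mathrm{op}}\wedge B)$$
be the triangulated subcategory of bimodules whose values are compact in $D(B)$. A spectral functor $f$ gives the bimodule $h_f:a\mapsto h_{fa}$.

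Let $\mathsf{Mot}$ have the same objects as $\mathsf{Cat}$, with
$$\mathsf{Mot}(A,B)=K_0\operatorname{rep}(QA,QB)$$
and composition given by the derived smash product of bimodules. Let $U:\mathsf{Cat}\to\mathsf{Mot}$ be the identity on objects and send $f$ to the class of $h_{Qf}$. We check below that these definitions make sense.

**Theorem A.** *The category $\mathsf{Mot}$ is additive and $U$ is a matrix invariant. For every additive category $\mathsf E$, composition with $U$ is a bijection from additive functors $\mathsf{Mot}\to\mathsf E$ to matrix invariants $\mathsf{Cat}\to\mathsf E$. It is also bijective on natural transformations.*

Tabuada [T, §8.2] states the theorem for a composite
$$\mathcal U:\mathsf{Cat}\longrightarrow\operatorname{Ho}(\mathsf{Cat})\xrightarrow{(-)^\sharp_{pe}}\operatorname{Ho}(\mathsf{Cat})^{tr}\longrightarrow\mathsf{Add},\tag{1}$$
whose terms we recall in §5. We recover that formulation too.

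**Theorem B.** *There is an additive equivalence $\iota:\mathsf{Add}\to\mathsf{Mot}$ with $\iota\,\mathcal U\cong U$. Hence composition with $\mathcal U$ is an equivalence from the category of additive functors $\mathsf{Add}\to\mathsf E$ to the category of matrix invariants with values in $\mathsf E$.*

For $\mathsf{Add}$, the "bijection" in [T] must be read up to natural isomorphism, since a functor can be altered at objects outside the image of $\mathcal U$. For $\mathsf{Mot}$ it holds literally.

### Previous proofs

The theorem is due to Tabuada [T], following his dg version [T1]. His proof starts from the model structure on $\mathsf{Cat}$ constructed in [T2]. It builds path objects, computes the morphisms of $\operatorname{Ho}(\mathsf{Cat})$, and proves the universal property of the triangulated envelope. Several steps are imported by analogy from Toën's derived Morita theory [To]. Additivity is treated after that.

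I know of two ways to streamline this route.

* Blumberg, Gepner and Tabuada [BGT] identify the Morita localization of $\mathsf{Cat}$ with the ∞-category of small idempotent-complete stable ∞-categories, and describe exact functors by bimodules. Granting this, the theorem reduces to a short argument with arrow categories; compare the universal $K$-equivalences of [BGMN, §4]. The work then lies in the comparison, which uses [T2] and the theory of ∞-categories.
* For dg categories, Canonaco and Stellari [CS] give a simple proof of Toën's description of morphisms. They construct explicit path objects, show that dg categories form a category of fibrant objects, and use Brown's description of its localization.

### What is new

The contribution is the proof, which needs no prior description of any localization of $\mathsf{Cat}$. Every bimodule is represented by an explicit zigzag of spectral functors, so the value of an invariant on it is forced. Two short arguments show that the forced formula works.

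1. It is well defined because trivial fibrations of spectra are stable under pullback.
2. It respects composition because it visibly respects precomposition with spectral functors, and these generate all bimodules once Morita equivalences are inverted.

Additivity then takes one mapping cone in each direction. The proof of Theorem A uses no model structure or fibration structure on $\mathsf{Cat}$, no calculus of fractions, no universal property of the triangulated envelope, and no ∞-categories. No result of [T] or [To] is used.

The ingredients have precedents. The zigzag is a many-object form of the one Keller [K] used to make cyclic homology functorial in bimodules. The arrow category in §3 is a one-sided simplification of the path objects in [L, §A.3.4] and [T, §4]. Lemma 1 is the standard argument of [SS, Theorem 3.9.3]. Testing additivity on the two inclusions into a triangular matrix is as in [T, §8].

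## 2. Bimodules

Besides basic model category theory [H], we use two facts.

**(F1)** [SS, Theorem A.1.1 and Lemma 3.5.2]. For every small spectral category $B$, $\operatorname{Mod}B$ is a stable spectral model category with objectwise weak equivalences and fibrations. Its cofibrations are generated by the maps $k\wedge h_b$, where $k$ is a generating cofibration of spectra. The $h_b$ are compact generators of $D(B)$. If $M$ is cofibrant, then $\operatorname{Hom}(M,-)$ preserves fibrations and trivial fibrations. If also $N$ is fibrant, then $\pi_*\operatorname{Hom}(M,N)$ is the graded group $[M,N]_*$ of maps in $D(B)$.

**(F2)** [BM, Proposition 2.7]. There are a functor $Q:\mathsf{Cat}\to\mathsf{Cat}$ with flat values and a natural map $q_A:QA\to A$ that is the identity on objects and a weak equivalence on Hom spectra.

Any such $Q$ will do. As in [T], we use nested universes, so that isomorphism classes and Grothendieck groups can be formed freely. Invariants are evaluated only on small categories.

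### Kernels

A *kernel* $X:A\rightsquigarrow B$ is a bimodule $A\to\operatorname{Mod}B$ whose values are cofibrant and compact. It is *fibrant* if its values are fibrant. We call kernels *equivalent*, written $X\simeq X'$, if they are joined by a zigzag of weak equivalences of kernels.

A kernel gives a spectral adjunction
$$X_!=-\wedge_AX:\operatorname{Mod}A\rightleftarrows\operatorname{Mod}B:X^*,\qquad (X^*N)(a)=\operatorname{Hom}(Xa,N),$$
with $X_!h_a\cong Xa$. It is a Quillen adjunction by (F1). The derived adjunction $L_X\dashv R_X$ satisfies
$$[h_a,R_XN]_*\cong[Xa,N]_*.\tag{2}$$

Formula (2) has two consequences. First, $R_X$ preserves sums, because the $Xa$ are compact and the $h_a$ are compact generators. So $L_X$ preserves compact objects. Second, a weak equivalence $X\to X'$ induces an isomorphism $R_{X'}\to R_X$, and hence an isomorphism $L_X\to L_{X'}$.

For kernels $X:A\rightsquigarrow B$ and $Y:B\rightsquigarrow C$, it follows that the *product*
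$$Y\cdot X:=Y_!\circ X=X\wedge_BY$$
is a kernel, and that it preserves weak equivalences in both variables. (For the variable $X$, use that $Y_!$ is left Quillen.) The product is associative up to isomorphism, with unit the Yoneda embedding $h$. Moreover,
$$Y\cdot h_f\cong Y\circ f,\qquad L_{Y\cdot X}\cong L_YL_X,\qquad L_{h_f}=\mathbf Lf_!.$$

**Lemma 1.** *For a kernel $X:A\rightsquigarrow B$, the functor $L_X$ is an equivalence if and only if*

* (i) *the maps $A(a,a')\to\mathbf R\!\operatorname{Hom}(Xa,Xa')$ are weak equivalences, and*
* (ii) *the objects $Xa$ generate $D(B)$.*

*Proof.* Condition (i) says that the unit $1\to R_XL_X$ is invertible on representables. Both functors are exact and preserve sums, so this holds exactly when the unit is invertible. By (2), condition (ii) says that $R_X$ kills no nonzero object, that is, $R_X$ reflects isomorphisms. An adjunction is an equivalence exactly when its unit is invertible and its right adjoint reflects isomorphisms. ∎

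For $X=h_f$, condition (i) says that $f$ is a weak equivalence on Hom spectra. If such an $f$ is also surjective on objects, it is therefore a Morita equivalence. In particular, $q_A$ is one.

**Lemma 2.** *Let $A$ be flat.*

* (a) *Equivalence classes of kernels $A\rightsquigarrow B$ are the same as isomorphism classes in $\operatorname{rep}(A,B)$. Each class contains a fibrant kernel.*
* (b) *Equivalent fibrant kernels $X,X':A\rightsquigarrow B$ are joined by trivial fibrations $X\leftarrow Z\to X'$, with $Z$ a fibrant kernel.*
* (c) *If $w:B\to C$ is a Morita equivalence, then $X\mapsto h_w\cdot X$ induces an exact equivalence $\operatorname{rep}(A,B)\to\operatorname{rep}(A,C)$.*

*Proof.* (a) Evaluation at $a$ preserves colimits and takes a generating cofibration of bimodules to a map $k\wedge A(a',a)\wedge h_b$. This is a cofibration because $A(a',a)$ is cofibrant. Thus cofibrant bimodules have cofibrant values, and the cofibrant objects of $\operatorname{rep}(A,B)$ are kernels. Now take cofibrant-fibrant replacements of objects and cofibrant replacements of zigzags.

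(b) Since $X$ and $X'$ are fibrant, there is a cofibrant bimodule $Z_0$ with weak equivalences to both. Factor $Z_0\to X\times X'$ as a trivial cofibration followed by a fibration $Z\to X\times X'$. Then $Z$ is cofibrant and both projections are trivial fibrations.

(c) Applied objectwise, $w_!\dashv w^*$ is a Quillen adjunction on bimodules. Let $X$ be a cofibrant bimodule and $Z$ a fibrant one. Their values are then cofibrant and fibrant respectively. So a map $w_!X\to Z$ is a weak equivalence exactly when its adjoint is, because this holds at each object of $A$. The adjunction is therefore a Quillen equivalence. It restricts to $\operatorname{rep}$ because $\mathbf Lw_!$ preserves and reflects compactness. ∎

Over flat categories, then, the product of kernels computes the derived smash product.

### The category of bimodules

Let $\mathsf{Bim}$ have the same objects as $\mathsf{Cat}$. A morphism from $A$ to $B$ is an equivalence class of kernels $QA\rightsquigarrow QB$, and composition is the product. Define $\gamma:\mathsf{Cat}\to\mathsf{Bim}$ by $\gamma(f)=h_{Qf}$.

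Any kernel $X:A\rightsquigarrow B$ also defines a morphism $[X]\in\mathsf{Bim}(A,B)$. Namely, by Lemma 2(a),(c) there is a unique class with
$$h_{q_B}\cdot[X]\simeq X\cdot h_{q_A}.\tag{3}$$

**Lemma 3.**

* (a) *The functor $\gamma$ inverts Morita equivalences.*
* (b) *We have $[Y\cdot X]=[Y][X]$ and $[h_f]=\gamma(f)$.*
* (c) *If $A$ and $B$ are flat, then $[X]=h_{q_B}^{-1}\cdot X\cdot h_{q_A}$.*
* (d) *If $\alpha\in\mathsf{Bim}(A,B)$ is the class of $X:QA\rightsquigarrow QB$, then $\alpha=\gamma(q_B)\,[X]\,\gamma(q_A)^{-1}$.*

*Proof.* Let $w$ be a Morita equivalence between flat categories. By Lemma 2(c) and the Yoneda lemma, $h_w$ is invertible in the category of flat categories and classes of kernels. Taking $w=Qf$ for a Morita equivalence $f$ gives (a), and taking $w=q_B$ gives (c).

Part (b) follows from uniqueness in (3). For (d), uniqueness gives $[h_{q_B}\cdot X]=X\cdot h_{q_{QA}}$. The case $B=A$, $X=h$ reads $\gamma(q_A)=h_{q_{QA}}$. Hence $\gamma(q_B)[X]=\alpha\,\gamma(q_A)$. ∎

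## 3. Extending a Morita invariant functor to bimodules

**Proposition 4.** *Let $F:\mathsf{Cat}\to\mathsf E$ be a functor to any category that inverts Morita equivalences. There is a unique functor $\bar F:\mathsf{Bim}\to\mathsf E$ with $\bar F\gamma=F$.*

*Proof.* **Step 1: the formula.** For each $B$, fix a fibrant kernel $H:QB\rightsquigarrow QB$ equivalent to $h$. A *hull* of $B$ is a small full spectral subcategory $P\subset\operatorname{Mod}QB$ that consists of compact cofibrant-fibrant modules and contains the values of $H$. Every fibrant kernel $X:QA\rightsquigarrow QB$ takes values in some hull $P$. We write $X_P:QA\to P$ for the resulting spectral functor.

The inclusion of a hull is a kernel $I:P\rightsquigarrow QB$. It satisfies Lemma 1(i) because $P$ is full and its objects are cofibrant-fibrant. It satisfies (ii) because $Hb\cong h_b$ in $D(QB)$. So $L_I$ is an equivalence. Since $I\cdot h_{H_P}\cong H\simeq h$, the functor $H_P:QB\to P$ is a Morita equivalence.

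Represent $\alpha\in\mathsf{Bim}(A,B)$ by a fibrant kernel $X$ with values in a hull $P$. This gives a zigzag
$$A\xleftarrow{\ q_A\ }QA\xrightarrow{\ X_P\ }P\xleftarrow{\ H_P\ }QB\xrightarrow{\ q_B\ }B.$$
By Lemma 3(b), $[X]=[I]\gamma(X_P)$ and $1=[I]\gamma(H_P)$. Lemma 3(a),(d) then give
$$\alpha=\gamma(q_B)\,\gamma(H_P)^{-1}\,\gamma(X_P)\,\gamma(q_A)^{-1}.\tag{4}$$
This proves uniqueness, and forces the definition
$$\bar F(\alpha):=F(q_B)\,F(H_P)^{-1}\,F(X_P)\,F(q_A)^{-1}.\tag{5}$$

**Step 2: independence of choices.** The middle factor $\xi=F(H_P)^{-1}F(X_P)$ is the unique solution of $F(H_P)\,\xi=F(X_P)$. This equation persists when $P$ is enlarged, and any two hulls lie in a third. So (5) does not depend on $P$.

To see that it does not depend on $X$, it suffices by Lemma 2(b) to show that $F(Z_P)=F(X_P)$ for a trivial fibration $Z\to X$ of kernels with values in $P$.

Let $W$ be the small spectral category whose objects are the trivial fibrations $\phi:M\to N$ between objects of $P$, with
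$$W(\phi,\phi')=P(M,M')\times_{P(M,N')}P(N,N')$$
and componentwise composition. It has source and target functors $s,t:W\to P$, with a common section $d:M\mapsto\mathrm{id}_M$.

On Hom spectra, $t$ is a pullback of $\phi'_*:P(M,M')\to P(M,N')$, which is a trivial fibration by (F1). Also $t$ is surjective on objects, so it is a Morita equivalence. From $td=1=sd$ we get $F(d)=F(t)^{-1}$, and then
$$F(s)=F(t).$$
The map $Z\to X$ is a spectral functor $QA\to W$ whose composites with $s$ and $t$ are $Z_P$ and $X_P$. Hence $F(Z_P)=F(X_P)$.

**Step 3: functoriality.** Taking $X=H$ in (5) gives $\bar F(1)=1$. If $\beta$ is represented by a fibrant kernel $Y$, then $\beta\gamma(f)$ is represented by the fibrant kernel $Y\circ Qf$. So (5) and the naturality of $q$ give
$$\bar F(\beta\,\gamma(f))=\bar F(\beta)\,F(f).\tag{6}$$
In particular, $\bar F\gamma=F$. For a Morita equivalence $w$, apply (6) to $\beta\gamma(w)^{-1}$ and $w$ to obtain
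$$\bar F(\beta\,\gamma(w)^{-1})=\bar F(\beta)\,F(w)^{-1}.\tag{7}$$
Now write $\alpha$ as in (4) and remove its four factors from $\bar F(\beta\alpha)$ one at a time, using (6) and (7). By (5), the result is $\bar F(\beta\alpha)=\bar F(\beta)\bar F(\alpha)$. ∎

## 4. Additivity

The objectwise mapping cone of a map of kernels $u:X\to Y$ is again a kernel, denoted $\operatorname{cone}(u)$. The product commutes with cones in each variable, since it commutes with colimits and with smashing by pointed simplicial sets.

For flat $A$, the group $K_0\operatorname{rep}(A,B)$ is generated by the equivalence classes of kernels, subject to the relations
$$Y=X+\operatorname{cone}(u).\tag{8}$$
Indeed, distinguished triangles are, up to isomorphism, the cone sequences of maps of cofibrant bimodules. Allowing all maps of kernels adds no relations, because cones of maps between cofibrant $B$-modules are invariant under weak equivalence.

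The product therefore induces a bilinear composition on these groups. This defines the preadditive category $\mathsf{Mot}$ and a functor $\kappa:\mathsf{Bim}\to\mathsf{Mot}$ with $U=\kappa\gamma$. We also write $[X]$ for $\kappa[X]$. By Lemma 3(c), a map $u:X\to Y$ of kernels between any two flat categories gives $[Y]=[X]+[\operatorname{cone}(u)]$ in $\mathsf{Mot}$.

**Lemma 5.** *The category $\mathsf{Mot}$ is additive and $U$ is a matrix invariant.*

*Proof.* Let $G$ be an upper triangular matrix with inclusions $i:A\to G$ and $j:C\to G$. Suppose first that $G$ is flat.

Since $G(c,a)=0$, any kernel with source $A$ or $C$ extends by zero to a kernel with source $G$. Extending the Yoneda embeddings gives $p:G\rightsquigarrow A$ and $r:G\rightsquigarrow C$, with
$$[p]U(i)=1,\qquad [p]U(j)=0,\qquad [r]U(i)=0,\qquad [r]U(j)=1.$$
The products $h_i\cdot p$ and $h_j\cdot r$ are the extensions by zero of $h_i$ and $h_j$. There are maps of kernels $G\rightsquigarrow G$,
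$$h_j\cdot r\longrightarrow h\longrightarrow h_i\cdot p,$$
given by $0\to h_a=h_a$ at $a\in A$ and by $h_c=h_c\to0$ at $c\in C$. They are natural, again because $G(c,a)=0$. Their composite is zero, and the induced map from the cone of the first to $h_i\cdot p$ is a weak equivalence at every object. Therefore
$$U(i)[p]+U(j)[r]=1.$$
Thus $U(i)$ and $U(j)$ exhibit $G$ as a biproduct of $A$ and $C$ in $\mathsf{Mot}$.

For general $G$, replace each spectrum $QG(c,a)$ by $0$. This gives a flat upper triangular subcategory $G'\subset QG$. The functor $G'\to G$ and its restrictions to the two diagonal blocks are bijective on objects and weak equivalences on Hom spectra. Since $U$ inverts Morita equivalences, the conclusion for $G'$ gives the conclusion for $G$.

Finally, diagonal matrices provide all binary biproducts, and the empty category $\varnothing$ is a zero object. So $\mathsf{Mot}$ is additive. ∎

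**Lemma 6.** *Let $F$ be a matrix invariant and $u:X\to Y$ a map of kernels $A\rightsquigarrow B$. Then*
$$\bar F[Y]=\bar F[X]+\bar F[\operatorname{cone}(u)].$$

*Proof.* The empty matrix shows that the codiagonal $F(\varnothing)\oplus F(\varnothing)\to F(\varnothing)$ is invertible, so $F(\varnothing)=0$. A zero kernel factors through $\varnothing$, so $\bar F[0]=0$.

Let $T=\left(\begin{smallmatrix}B&B\\0&B\end{smallmatrix}\right)$, with inclusions $i,j:B\to T$. This is the smash product of $B$ with the free spectral category on one arrow. A kernel $V$ with source $T$ is therefore the same as a map of kernels $v:V\circ i\to V\circ j$ with source $B$. In particular, the Yoneda embedding of $T$ corresponds to a map $\tau:h_i\to h_j$, and $V\cdot\tau\cong v$. Put
$$Z=\operatorname{cone}\bigl(\tau\cdot u:\ h_i\cdot X\longrightarrow h_j\cdot Y\bigr):A\rightsquigarrow T.$$
Then $V\cdot Z\cong\operatorname{cone}(v\cdot u)$. Consider the following three kernels $T\rightsquigarrow B$.

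| $V$ | $v$ | $\bar F[V]\,F(i)$ | $\bar F[V]\,F(j)$ | $V\cdot Z$ |
|---|---|---|---|---|
| $V_0$ | $\mathrm{id}:h\to h$ | $1$ | $1$ | $\operatorname{cone}(u)$ |
| $V_1$ | $h\to0$ | $1$ | $0$ | $\Sigma X$ |
| $V_2$ | $0\to h$ | $0$ | $1$ | $Y$ |

Since $[F(i)\ \ F(j)]$ is invertible, $\bar F[V_0]=\bar F[V_1]+\bar F[V_2]$. Composing with $\bar F[Z]$ gives
$$\bar F[\operatorname{cone}(u)]=\bar F[\Sigma X]+\bar F[Y].$$
For $u=\mathrm{id}_X$ the cone is equivalent to $0$, so $\bar F[\Sigma X]=-\bar F[X]$. Substituting this proves the lemma. ∎

**Proof of Theorem A.** By Lemma 5, the composite of $U$ with an additive functor is a matrix invariant.

Conversely, let $F$ be a matrix invariant. By Proposition 4, $F=\bar F\gamma$ for a unique $\bar F$. Apply Lemma 6 to kernels $QA\rightsquigarrow QB$ and use Lemma 3(d). This shows that $\bar F:\mathsf{Bim}(A,B)\to\mathsf E(FA,FB)$ respects the relations (8). It therefore induces a unique homomorphism $\mathsf{Mot}(A,B)\to\mathsf E(FA,FB)$. These homomorphisms preserve identities, and they preserve composition because they do so on generators. They form the unique additive functor whose composite with $U$ is $F$.

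Finally, consider a family of maps between the values of two additive functors on $\mathsf{Mot}$. The morphisms for which it is natural are closed under composition, inversion, sums and negatives. If they include every $U(f)$, then by (4) they include every morphism. This proves the assertion about natural transformations. ∎

## 5. Tabuada's formulation

We recall the terms of (1), taking for $Q$ the replacement functor used to define them in [T].

A module is *quasi-representable* if it is isomorphic in $D(B)$ to some $h_b$. A *stable quasi-equivalence* is a spectral functor $f:A\to B$ that is a weak equivalence on Hom spectra and for which $\pi_0A\to\pi_0B$ is essentially surjective. The category $\operatorname{Ho}(\mathsf{Cat})$ is the localization at these functors.

A spectral category is *triangulated* if its Hom spectra are fibrant and all its compact modules are quasi-representable. These categories form the full subcategory $\operatorname{Ho}(\mathsf{Cat})^{tr}$, and $(-)^\sharp_{pe}$ is the left adjoint of its inclusion.

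The category $\mathsf{Add}$ has the triangulated spectral categories as objects, the groups $K_0\operatorname{rep}(QA,B)$ as morphisms, and the derived smash product as composition. The last functor in (1) sends the morphism represented by $f:QA\to B$ to the class of $h_f$.

We now construct these functors from §3. To make the envelope small, we use one more standard fact: the compact objects of $D(B)$ form the thick subcategory generated by the $h_b$ [N, Lemma 2.2], so they have only a small set of isomorphism classes.

**Proof of Theorem B.**

*The homotopy category.* The Yoneda functor $\pi_0B\to D(B)$ is fully faithful. By Lemma 1, the stable quasi-equivalences are therefore exactly the Morita equivalences $f:A\to B$ for which every $h_b$ is isomorphic in $D(B)$ to some $h_{fa}$. For such $f$, the functor $\mathbf Lf_!$ preserves and reflects quasi-representability.

Let $\mathsf{Bim}^r\subset\mathsf{Bim}$ be the subcategory whose morphisms are the classes of kernels with quasi-representable values. It contains every $\gamma(f)$. By the last remark, applied to $Qf$, it contains $\gamma(f)^{-1}$ whenever $f$ is a stable quasi-equivalence.

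Run the proof of Proposition 4 for morphisms of $\mathsf{Bim}^r$, using only hulls that consist of quasi-representable modules. The only functors that $F$ must invert are those denoted $q$, $t$ and $H_P$. The first two are stable quasi-equivalences. Now $H_P$ is one too, because the equivalence $L_I$ sends $h_M$ to $M$, and each $M\in P$ is isomorphic in $D(QB)$ to some $Hb$. Thus $\gamma:\mathsf{Cat}\to\mathsf{Bim}^r$ is the localization at stable quasi-equivalences:
$$\operatorname{Ho}(\mathsf{Cat})=\mathsf{Bim}^r.$$

*The envelope.* Let $A^\sharp$ be a hull of $A$ containing a representative of every compact object of $D(QA)$. Its Hom spectra are fibrant. It is triangulated because the equivalence $L_I:D(A^\sharp)\to D(QA)$ sends $h_M$ to $M$. The morphism
$$\theta_A=\gamma(H_{A^\sharp})\,\gamma(q_A)^{-1}:A\longrightarrow A^\sharp$$
lies in $\mathsf{Bim}^r$ and is invertible in $\mathsf{Bim}$.

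If $B$ is triangulated, every compact $QB$-module is quasi-representable, so $\mathsf{Bim}^r(-,B)=\mathsf{Bim}(-,B)$. Hence
$$\theta_A^*:\mathsf{Bim}^r(A^\sharp,B)\longrightarrow\mathsf{Bim}^r(A,B)$$
is bijective. So $A\mapsto A^\sharp$ is the left adjoint $(-)^\sharp_{pe}$, with unit $\theta$.

*The comparison.* By Lemma 2(c), multiplication by $h_{q_B}$ identifies $\operatorname{rep}(QA,QB)$ with $\operatorname{rep}(QA,B)$. It respects derived smash products, which are computed over the flat replacement of the middle category. This identifies $\mathsf{Add}$ with the full subcategory of $\mathsf{Mot}$ on the triangulated spectral categories. Let $\iota$ be its inclusion.

If $f:QA\to B$ and $h_{q_B}\cdot X\simeq h_f$, then Lemma 3(b),(d) show that the class of $X$ is $\gamma(f)\gamma(q_A)^{-1}$. So the last functor in (1) is the restriction of $\kappa$. The maps $\kappa(\theta_A)$ therefore form a natural isomorphism $U\cong\iota\,\mathcal U$. In particular, $\iota$ is essentially surjective, and hence an equivalence. The universal property of $\mathcal U$ now follows from Theorem A. ∎
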